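\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\JS}{{\mathcal{Z}}}
\newcommand{\dist}{{\operatorname{dist}}}
\newcommand{\cuntz}{\precsim}
\newcommand{\ca}{C*-algebra}

\title{A Short Proof of Tracial ${\mathcal{Z}}$-Absorption
 for Centrally Large Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L05; Secondary 46L35.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Archey, Buck, and Phillips
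that tracial $\JS$-absorption passes in both directions between
a simple infinite dimensional unital \ca{}
and a centrally large subalgebra.
The proof does not need their assumption of stable finiteness.
By a separate argument,
we show that every large subalgebra is centrally large,
so that the theorem holds for large subalgebras as well.
\end{abstract}

\maketitle

Let $A$ be a simple infinite dimensional unital \ca,
let $B \subset A$ be centrally large,
and write $\JS$ for the Jiang-Su algebra.
Archey, Buck, and Phillips proved in~\cite{ABP}
that tracial $\JS$-absorption passes from $B$ to~$A$,
and from $A$ to~$B$ when $A$ is stably finite.
They deduced that $\JS$-stability does the same
for separable nuclear algebras.
We give a short proof of these results,
with no finiteness assumption in either direction.
(See Theorem~\ref{T_Up}, Theorem~\ref{T_ZUp},
Theorem~\ref{T_Down}, and Corollary~\ref{C_ZDown}.)
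The proof uses nothing about large subalgebras beyond the definition.

As in~\cite{ABP}, the plan is to multiply an order zero map by $1 - g$,
where $g$ is the small element supplied by central largeness,
and then to repair the product.
Three changes make this short.
First, we replace an order zero map by a row $v = (v_1, \ldots, v_n)$
such that $v^* v = d \otimes 1_n$.
This one relation can be repaired by one polar decomposition.
That step, followed by functional calculus,
replaces the presentation of the cone over $M_n$,
the appeal to semiprojectivity,
and the two perturbation lemmas
(items 1.5--1.8 of~\cite{ABP}).
Second, we multiply by $1 - g$ in the sequence algebra
and do the repair last.
The commutation relation is then a one line identity,
and Lemmas 1.2 and~1.3 of~\cite{ABP} are not needed.
Third, to pass from $A$ to~$B$,
we choose $g$ only after choosing an element $r \in A$
which approximately implements the relevant Cuntz subequivalence.
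Then $(1 - g) r$ is almost in~$B$, and does the same job there.
This replaces stable central largeness (Corollary~3.8 of~\cite{ArPh})
and the comparison result in Lemma~6.5 of~\cite{PhLarge},
through which stable finiteness entered.

Several of the ingredients have earlier sources.
The polar decomposition argument is that of
Lemma~2.2 of~\cite{KR},
in the quantitative form given in Proposition~1 of~\cite{RS}.
What it proves here is a form of the projectivity of the cone
over $M_n$ (Theorem 10.2.1 of~\cite{Lr}).
The functional calculus step is adapted from Lemma~1.8 of~\cite{ABP}.
For cutting down Cuntz subequivalences,
compare Section~6 of~\cite{PhLarge}.
The closest precedent for our criterion, Lemma~\ref{L_RowToMap},
is Proposition~3.4 of~\cite{AGJP},
which tests tracial $\JS$-absorption on approximately order zero maps
and rests on a perturbation theorem for such maps.

The passage from $B$ to $A$ has been generalized
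by Elliott, Fan, and Fang (Theorem~3.4 of~\cite{EFF}),
whose proof quotes the perturbation lemmas of~\cite{ABP}.
Related permanence results,
by way of tracial approximate divisibility,
are in Theorem~5.9 of~\cite{FL},
Theorem~4.11 of~\cite{FLL},
and Section~9 of~\cite{Ln}.
For stably finite nuclear algebras,
there is now also a much deeper route to $\JS$-stability:
combine the permanence of pureness for large subalgebras~\cite{ABMPS}
with the implication from strict comparison to $\JS$-stability
announced in~\cite{OAI}.
None of these results is used below.

Section~\ref{Sec_Rows} contains the definitions
and the lifting lemma for rows.
The proof of the main theorem is completed in Section~\ref{Sec_TZ}.
In Section~\ref{Sec_Large}, which is independent of that proof,
we show that large subalgebras are always centrally large.
This answers the question in the introduction of~\cite{ABP}
of whether largeness suffices.

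Throughout, $A$ is a simple infinite dimensional unital \ca,
and $B$ is a C*-subalgebra containing~$1_A$.
We write $\cuntz_D$ for Cuntz subequivalence over a \ca~$D$,
and use the following standard facts for $a, b \in D_{+}$
(see Sections 1 and~2 of~\cite{PhLarge}).
\begin{itemize}
\item
If $a \leq \ld b$ for some $\ld > 0$, then $a \cuntz_D b$.
Also $a + b \cuntz_D a \oplus b$,
and $r a r^* \cuntz_D a$ for $r \in D$.
\item
If $\| a - b \| < \ep$, then $(a - \ep)_{+} \cuntz_D b$.
\item
If $D$ is simple, unital, and infinite dimensional, and $a \neq 0$,
then there is $a_0 \in D_{+}$ with $\| a_0 \| = 1$
and $a_0 \oplus a_0 \cuntz_D a$.
\end{itemize}

\section{Centrally Large Subalgebras and Balanced Rows}\label{Sec_Rows}

\begin{dfn}[Definition~4.1 of~\cite{PhLarge},
 Definition~3.2 of~\cite{ArPh}]\label{D_Large}
The subalgebra $B$ is {\emph{large}} in~$A$ if,
given $\ep > 0$, $a_1, \ldots, a_m \in A$,
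$x \in A_{+}$ of norm one, and $y \in B_{+} \setminus \{ 0 \}$,
one can find $g \in B$ and $c_1, \ldots, c_m \in A$ satisfying:
\begin{enumerate}
\item\label{Lg_1}
$0 \leq g \leq 1$.
\item\label{Lg_2}
$\| c_j - a_j \| < \ep$ for all~$j$.
\item\label{Lg_3}
$(1 - g) c_j \in B$ for all~$j$.
\item\label{Lg_4}
$g \cuntz_B y$ and $g \cuntz_A x$.
\item\label{Lg_5}
$\| (1 - g) x (1 - g) \| > 1 - \ep$.
\end{enumerate}
It is {\emph{centrally large}} if they can always be chosen so that also:
\begin{enumerate}
\setcounter{enumi}{5}
\item\label{Lg_6}
$\| [g, a_j] \| < \ep$ for all~$j$.
\end{enumerate}
\end{dfn}

We use (\ref{Lg_2}) and~(\ref{Lg_3}) only through their consequence
$\dist \big( (1 - g) a_j, \, B \big) < \ep$.
The next lemma is Propositions 5.2 and~5.5 of~\cite{PhLarge}.
We include a proof to keep the paper self-contained.

\begin{lem}\label{L_Simple}
A large subalgebra $B \subset A$ is simple and infinite dimensional.
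\end{lem}

\begin{proof}
Let $I$ be a closed ideal of~$B$ containing a nonzero positive element~$y$.
Since $A$ is simple,
$1 = \sum_{j = 1}^m r_j y r_j^*$ for some $r_j \in A$.
Largeness gives $g \cuntz_B y$, and $t_j \in B$ so close to $(1 - g) r_j$
that $\big\| (1 - g)^2 - \sum_j t_j y t_j^* \big\| < 1$.
Both $g$ and the sum are in~$I$,
so $\dist (1, I) < 1$ and $I = B$.

If $B$ were finite dimensional,
we could now write $A = M_l \otimes C$ and $B = M_l \otimes 1$.
Given $c \in C$ and $\ep < \frac{1}{2}$,
largeness with $x = 1$ gives $h \in (M_l)_{+}$
such that $\| h \| > \frac{1}{2}$ and $\dist (h \otimes c, B) < \ep$.
Slicing by a state with value $\| h \|$ at~$h$
gives $\dist (c, \C 1) < 2 \ep$.
So $C = \C$, which is impossible.
\end{proof}

\begin{ntn}\label{N_Seq}
For a unital \ca~$D$, set $D_{\infty} = \ell^{\infty} (D) / c_0 (D)$,
and write $[b_k]$ for the class of a bounded sequence $(b_k)_{k \in \N}$.
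Then $D \subset D_{\infty}$ as constant sequences,
and $B_{\infty} \subset A_{\infty}$.
If $F = F^* \subset D$, the relative commutant $D_{\infty} \cap F'$
is a unital \ca.
The matrix units of $M_n$ are denoted by~$e_{i, j}$.
\end{ntn}

\begin{dfn}\label{D_Row}
A row $v = (v_1, \ldots, v_n) \in M_{1, n} (D)$ is {\emph{balanced}}
if $\| v \| \leq 1$ and $v^* v = d \otimes 1_n$ for some $d \in D$.
\end{dfn}

Necessarily $d = v_1^* v_1$,
so the condition does not depend on the ambient algebra.

\begin{lem}\label{L_Lift}
Let $D$ be a unital \ca.
Every balanced row $w$ over $D_{\infty}$
is represented by a sequence of balanced rows over~$D$.
\end{lem}

\begin{proof}
Represent $w$ by rows $y^{(k)}$,
and $w_1^* w_1$ by positive contractions~$d_k$.
Choose $\dt_k > 0$ with $\dt_k \to 0$ and
$\| (y^{(k)})^* y^{(k)} - d_k \otimes 1_n \| \leq \dt_k$.
Fix $k$ and drop it from the notation.
It is enough to find a balanced row $v$ over~$D$
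with $\| v - y \| \leq 4 \dt^{1/2}$.

We work in $M = M_n (D)$,
identifying $D$ with $D \otimes 1_n$,
and a row with the matrix which has that first row and is otherwise zero.
Thus $d - \dt \leq y^* y \leq d + \dt$.
Let $\chi \colon [0, \infty) \to [0, 1]$ be continuous,
equal to $0$ on $[0, \dt]$, and equal to $1$ on $[2 \dt, \infty)$.
Set
\[
q = \chi (d),
\qquad
p = y q,
\qquad {\mbox{and}} \qquad
c = q (d - \dt) q \in D.
\]
Then $0 \leq c \leq 1$,
\[
c \leq p^* p \leq c + 2 \dt,
\qquad {\mbox{and}} \qquad
\| y - p \|^2 \leq \| (1 - q) (d + \dt) (1 - q) \| \leq 3 \dt.
\]
Let $p = u | p |$ be the polar decomposition in $M^{**}$,
and set $v = u c^{1/2}$.
Since $c \leq | p |^2$, we have $c^{1/2} \in {\overline{| p | M}}$.
Hence $v \in {\overline{p M}}$, so that $v$ is a row over~$D$,
and $v^* v = c$, so that $v$ is balanced.
Operator monotonicity of the square root gives
$c^{1/2} \leq | p | \leq c^{1/2} + (2 \dt)^{1/2}$.
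Therefore
\[
\| v - y \|
 \leq \big\| u (c^{1/2} - | p |) \big\| + \| p - y \|
 \leq (2 \dt)^{1/2} + (3 \dt)^{1/2}
 \leq 4 \dt^{1/2}.
\qedhere
\]
\end{proof}

\section{Tracial $\JS$-Absorption}\label{Sec_TZ}

\begin{dfn}[Definition~2.1 of~\cite{HO}]\label{D_TZ}
A unital \ca{} $D \not\cong \C$ is {\emph{tracially $\JS$-absorbing}} if,
given $\ep > 0$, $n \in \N$, a finite set $F \subset D$,
and $x \in D_{+} \setminus \{ 0 \}$,
some completely positive contractive order zero map
$\ph \colon M_n \to D$ satisfies:
\begin{enumerate}
\item\label{TZ_1}
$1 - \ph (1) \cuntz_D x$.
\item\label{TZ_2}
$\| [\ph (z), a] \| < \ep$ whenever $a \in F$ and $\| z \| \leq 1$.
\end{enumerate}
\end{dfn}

The next two lemmas translate this definition into rows and back.

\begin{lem}\label{L_MapToRow}
Let $D$ be tracially $\JS$-absorbing,
and let $\ep$, $n$, $F$, and $x$ be as in Definition~\ref{D_TZ}.
Then there is a balanced row $v \in M_{1, n} (D)$
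with $1 - v v^* \cuntz_D x$
and $\| [v_j, a] \| < \ep$ for all $j$ and all $a \in F$.
\end{lem}

\begin{proof}
Take $\ph$ as in the definition, and set $v_j = \ph (e_{j, 1})$.
Every completely positive order zero map on $M_n$ satisfies
$\ph (z) \ph (z') = \ph (1) \ph (z z')$,
by Theorem~3.3 of~\cite{WZ}.
So $v^* v = \ph (e_{1, 1})^2 \otimes 1_n$ and $v v^* = \ph (1)^2$.
Finally, $1 - \ph (1)^2 \leq 2 (1 - \ph (1))$.
\end{proof}

\begin{lem}\label{L_RowToMap}
Let $D$ be a unital \ca, let $F = F^* \subset D$ be finite,
and let $x \in D_{+}$.
Suppose that $w \in M_{1, n} (D_{\infty} \cap F')$ is balanced,
and that $1 - w w^* = [s_k]$ with $s_k \in D_{+}$ and $s_k \cuntz_D x$.
Then for every $\ep > 0$ there is
a completely positive contractive order zero map $M_n \to D$
satisfying (\ref{TZ_1}) and~(\ref{TZ_2}) of Definition~\ref{D_TZ}.
\end{lem}

\begin{proof}
By Lemma~\ref{L_Lift}, we can represent $w$ by balanced rows $v^{(k)}$,
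with, say, $(v^{(k)})^* v^{(k)} = d_k \otimes 1_n$.
Set $f (\ld) = 1 / \max \big( \ld, \frac{1}{2} \big)$,
and define completely positive maps $\ph_k \colon M_n \to D$ by
\[
\ph_k (z) = v^{(k)} \big( f (d_k) \otimes z \big) (v^{(k)})^*.
\]
They have order zero, because
$\ph_k (z) \ph_k (z')
 = v^{(k)} \big( d_k f (d_k)^2 \otimes z z' \big) (v^{(k)})^*$.
Set $b_k = v^{(k)} (v^{(k)})^*$.
Then $\ph_k (1) = b_k f (b_k) = \min (2 b_k, 1)$,
so $\ph_k$ is contractive.
For large~$k$ we have $\| (1 - b_k) - s_k \| < \frac{1}{2}$, and hence
\[
1 - \ph_k (1)
 = 2 \big( (1 - b_k) - \tfrac{1}{2} \big)_{+}
 \cuntz_D s_k
 \cuntz_D x.
\]
Moreover, $[\ph_k (e_{i, j})] = w_i f (w_1^* w_1) w_j^*$
lies in $D_{\infty} \cap F'$ for all $i$ and~$j$.
So $\ph_k$ also satisfies~(\ref{TZ_2}) for large~$k$.
\end{proof}

In both directions we apply Lemma~\ref{L_RowToMap} to a product $w = h v$.
Here $v$ is a balanced row over $A_{\infty}$,
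and $h \in A_{\infty}$ is a positive contraction
which commutes with the entries of~$v$.
Then $w_i^* w_j = h^2 v_i^* v_j$, so $w$ is balanced, and
\begin{equation}\label{Eq_Defect}
1 - w w^* = (1 - h^2) + h (1 - v v^*) h.
\end{equation}
We will have $h = [h_k]$ with $h_k = 1 - g_k$
for positive contractions $g_k \in B$.
Note that $1 - h_k^2 \leq 2 g_k$, so $1 - h_k^2 \cuntz_B g_k$.

\begin{thm}\label{T_Up}
Suppose that $B$ is centrally large in~$A$
and tracially $\JS$-absorbing.
Then $A$ is tracially $\JS$-absorbing as well.
\end{thm}

\begin{proof}
We may assume that $B \neq A$.
Fix $n$, a finite set $F \subset A$, and $x \in A_{+} \setminus \{ 0 \}$.
Enlarge $F$ so that $F = F^*$ and $F \not\subset B$.
Choose $x_0 \in A_{+}$ of norm one with $x_0 \oplus x_0 \cuntz_A x$.

Central largeness, with tolerance $1/k$,
gives positive contractions $g_k \in B$ with $g_k \cuntz_A x_0$
such that $h = [1 - g_k]$ commutes with $F$ and $h F \subset B_{\infty}$.
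Since $F \not\subset B$, only finitely many $g_k$ are zero,
and we discard them.
For $a \in F$, write $h a = [b_{a, k}]$ with $b_{a, k} \in B$.
Apply Lemma~\ref{L_MapToRow} in~$B$,
with tolerance $1/k$,
with the finite set $\{ g_k \} \cup \{ b_{a, k} \colon a \in F \}$,
and with $g_k$ in place of~$x$.
We get balanced rows $v^{(k)} \in M_{1, n} (B)$ such that
\[
1 - v^{(k)} (v^{(k)})^* \cuntz_B g_k,
\]
and such that the entries of $v = [v^{(k)}]$ commute with $h$ and with $h F$.

The entries of the balanced row $w = h v$ commute with every $a \in F$,
since
\[
h v_j a = v_j (h a) = (h a) v_j = a h v_j.
\]
By~(\ref{Eq_Defect}), $1 - w w^*$ is represented by the positive elements
\[
s_k = (1 - h_k^2) + h_k \big( 1 - v^{(k)} (v^{(k)})^* \big) h_k
 \cuntz_A g_k \oplus g_k
 \cuntz_A x_0 \oplus x_0
 \cuntz_A x.
\]
Now apply Lemma~\ref{L_RowToMap} with $D = A$.
\end{proof}

To pass to $\JS$-stability we use, as in~\cite{ABP},
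two results of Hirshberg and Orovitz.
A simple unital $\JS$-stable \ca{} is tracially $\JS$-absorbing
(Proposition~2.2 of~\cite{HO}).
A simple separable nuclear unital \ca{} which is tracially $\JS$-absorbing
is $\JS$-stable (Theorem~4.1 of~\cite{HO}).

\begin{thm}\label{T_ZUp}
Suppose that $A$ is separable and nuclear,
and that $B$ is centrally large in~$A$ and $\JS$-stable.
Then $A$ is $\JS$-stable.
\end{thm}

\begin{proof}
By Lemma~\ref{L_Simple}, $B$ is simple.
Apply the first result just quoted to~$B$,
then Theorem~\ref{T_Up},
and then the second result to~$A$.
\end{proof}

For the other direction, we choose $v$ first and $h$ second.

\begin{thm}\label{T_Down}
Suppose that $A$ is tracially $\JS$-absorbing.
Then so is every centrally large subalgebra $B \subset A$.
\end{thm}

\begin{proof}
Fix $n$, a finite set $F = F^* \subset B$,
and $x \in B_{+} \setminus \{ 0 \}$.
By Lemma~\ref{L_Simple}, $B \not\cong \C$,
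and there is $x_0 \in B_{+}$ of norm one with $x_0 \oplus x_0 \cuntz_B x$.

Apply Lemma~\ref{L_MapToRow} in~$A$, with tolerance $1/k$,
with the set~$F$, and with $x_0$ in place of~$x$.
We get balanced rows $v^{(k)} \in M_{1, n} (A)$
such that the entries of $v = [v^{(k)}]$ commute with~$F$,
and, by the definition of $\cuntz_A$, elements $r_k \in A$ such that
\[
\big\| 1 - v^{(k)} (v^{(k)})^* - r_k x_0 r_k^* \big\| < 1/k.
\]
Next apply central largeness to the set
$F \cup \big\{ r_k, v_1^{(k)}, \ldots, v_n^{(k)} \big\}$,
with $y = x_0$
and with tolerance $\dt_k = k^{-1} (2 \| r_k \| + 1)^{-1}$.
We get positive contractions $g_k \in B$ with $g_k \cuntz_B x_0$
such that $h = [1 - g_k]$ commutes with $F$ and with each $v_j$,
and $h v_j \in B_{\infty}$.
We also get $t_k \in B$ with $\| t_k - h_k r_k \| < \dt_k$, so that
\[
\| t_k x_0 t_k^* - h_k r_k x_0 r_k^* h_k \| < 1/k.
\]

Thus $w = h v$ is a balanced row over $B_{\infty} \cap F'$.
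By~(\ref{Eq_Defect}) and the two displayed estimates,
$1 - w w^*$ is represented by the positive elements
\[
s_k = (1 - h_k^2) + t_k x_0 t_k^*
 \cuntz_B g_k \oplus x_0
 \cuntz_B x_0 \oplus x_0
 \cuntz_B x.
\]
Now apply Lemma~\ref{L_RowToMap} with $D = B$.
\end{proof}

\begin{cor}\label{C_ZDown}
Suppose that $A$ is separable and $\JS$-stable,
and that $B$ is centrally large in~$A$ and nuclear.
Then $B$ is $\JS$-stable.
\end{cor}

\begin{proof}
By Proposition~2.2 of~\cite{HO} and Theorem~\ref{T_Down},
$B$ is tracially $\JS$-absorbing.
It is simple by Lemma~\ref{L_Simple},
so Theorem~4.1 of~\cite{HO} applies.
\end{proof}

\section{Large Subalgebras Are Centrally Large}\label{Sec_Large}

Archey and Phillips proved the following result
for large subalgebras of crossed product type
in stably finite algebras (Theorem~4.6 of~\cite{ArPh}).
As far as we know, the general case is new.
The point is that, in the sequence algebra,
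$1 - g$ generates an ideal which lies inside $B_{\infty}$.
The functional calculus used to make condition~(\ref{Lg_3}) exact
is of a familiar kind; compare Proposition~2.5 of~\cite{FY}.

\begin{thm}\label{T_Large}
If $B$ is large in~$A$, then $B$ is centrally large in~$A$.
\end{thm}

\begin{proof}
Let $\ep$, $a_1, \ldots, a_m$, $x$, and $y$
be as in Definition~\ref{D_Large}.
By scaling, we may assume that $\| a_j \| \leq 1$ and $\ep < 1$.
Set $\dt = \ep / 7$ and $E = C^* (1, a_1, \ldots, a_m)$.
Apply largeness, with tolerance $1/k$,
to the first $k$ terms of a dense sequence in~$E$.
We get positive contractions $g_k \in B$
with $g_k \cuntz_B y$ and $g_k \cuntz_A x$
such that $h_k = 1 - g_k$ and $h = [h_k]$ satisfy
\[
\| h_k x h_k \| \to 1
\qquad {\mbox{and}} \qquad
h E \subset B_{\infty}.
\]

Let $I$ be the closed ideal generated by $h$
in $C^* (E, h) \subset A_{\infty}$.
We claim that $I \subset B_{\infty}$.
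Since $h^{1/2}$ is a limit of polynomials in $h$ without constant term,
we have $h^{1/2} E \subset B_{\infty}$.
Taking adjoints gives $E h^{1/2} \subset B_{\infty}$.
The claim follows, because $I$ is the closed span of the products
\[
z_0 h z_1 h z_2 \cdots h z_l
 = (z_0 h^{1/2}) (h^{1/2} z_1) (h z_2) \cdots (h z_l),
\qquad l \geq 1, \quad z_i \in E.
\]

A closed ideal in a \ca{} has an approximate identity
of positive contractions which asymptotically commutes
with each element of the algebra (Theorem~1 of~\cite{Ar}).
So there is a positive contraction $u \in I$
with $\| (1 - u) h \| < \dt$ and $\| [u, a_j] \| < \dt$ for all~$j$.
Define $f, f_0 \colon [0, 1] \to [0, 1]$ as follows:
$f$ is $0$ on $[0, \dt]$, is $1$ on $[1 - 2 \dt, \, 1]$,
and is linear in between,
and $f_0 (\ld) = \min (\ld / \dt, \, 1)$.
Then $| f (\ld) - \ld | \leq 2 \dt$ and $f f_0 = f$.
Also $f_0 (u) a_j \in I \subset B_{\infty}$.
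Represent $u$ by positive contractions $u_k \in B$.
For a sufficiently large~$k$, which we now fix,
there are $b_1, \ldots, b_m \in B$ such that, for all~$j$,
\begin{gather*}
\| (1 - u_k) h_k \| < \dt,
\qquad
\| [u_k, a_j] \| < \dt,
\\
\| b_j - f_0 (u_k) a_j \| < \dt,
\qquad
\| h_k x h_k \| > 1 - \dt.
\end{gather*}
Set
\[
g = 1 - f (u_k)
\qquad {\mbox{and}} \qquad
c_j = a_j + b_j - f_0 (u_k) a_j.
\]

Conditions (\ref{Lg_1}) and~(\ref{Lg_2}) of Definition~\ref{D_Large}
are clear,
and (\ref{Lg_3}) holds because $(1 - g) c_j = f (u_k) b_j$.
For~(\ref{Lg_4}), we have
\[
\| (1 - u_k) - g_k (1 - u_k) g_k \|
 = \| (1 - u_k) h_k + h_k (1 - u_k) g_k \|
 < 2 \dt.
\]
Since $g \leq (1 - 3 \dt)^{-1} (1 - u_k - 2 \dt)_{+}$,
it follows that $g \cuntz_B g_k (1 - u_k) g_k \cuntz_B g_k$,
which gives~(\ref{Lg_4}).
The remaining conditions follow from $\| g - (1 - u_k) \| \leq 2 \dt$.
This gives $\| [g, a_j] \| < 5 \dt$, proving~(\ref{Lg_6}).
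It also gives $\| g h_k \| < 3 \dt$, whence
\[
\| (1 - g) x (1 - g) \|
 \geq \| h_k (1 - g) x (1 - g) h_k \|
 \geq \| h_k x h_k \| - 6 \dt
 > 1 - \ep,
\]
proving~(\ref{Lg_5}).
\end{proof}

Combining Theorem~\ref{T_Large} with Section~\ref{Sec_TZ},
we get the following.

\begin{cor}\label{C_Large}
Let $B$ be a large subalgebra of
a simple infinite dimensional unital \ca~$A$.
If either algebra is tracially $\JS$-absorbing, then both are.
If both are separable and nuclear and either is $\JS$-stable,
then both are $\JS$-stable.
\end{cor}

\end{document}
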